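\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lss}{\mathcal{L}^{\mathrm{ss}}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frpsl}{\mathfrak{psl}}
\newcommand{\frosp}{\mathfrak{osp}}
\newcommand{\frel}{\mathfrak{el}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
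\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spinors and a magic square of Lie superalgebras]{Composition algebras, spinors, and a magic square of Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed formula is given for the $J$-ternary product on a tensor product of two composition algebras in characteristic $3$. It leads to a short and elementary proof of the magic square of Lie superalgebras of Cunha and Elduque, which contains $\frg(3,3)$, $\frel(5;3)$ and $\frg(6,6)$. The proof needs no tensor categories, no structure theory of structurable algebras, and no exceptional Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

Kannan \cite{Kannan} found that several exceptional Lie superalgebras of characteristic $3$ are semisimplifications of exceptional Lie algebras. Following this idea, Cunha and Elduque \cite{CE} associated a superalgebra $\Lss(\cT)$ with every $J$-ternary algebra $\cT$. Their main example is a tensor product $\cA=\cC_1\otimes\cC_2$ of unital composition algebras, whose triple product depends on a skew element $s$ with bijective left multiplication. The resulting Lie superalgebras form a magic square \cite[Theorem 6.10 and \S 6.4]{CE}.

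Smet \cite{Smet} reached these superalgebras independently, with $s$ taken in one of the two factors. Both proofs construct a $5$-graded Lie algebra from $\cA$ and then use information about exceptional Lie algebras. In \cite{CE}, this Lie algebra is compared, through a Steinberg unitary algebra, with an entry of Freudenthal's magic square, and the even part of $\Lss(\cA)$ comes out of a dimension count. In \cite{Smet}, the input is the dimensions of $F_4$, $E_7$ and $E_8$, and the identification of one Lie algebra as being of type $E_6$.

\smallskip

Our aim is to prove the theorem, for every admissible $s$, without leaving $\End_\FF(\cA)$.

\smallskip

The key is formula \eqref{eq:main}, which expands the triple product in terms of anticommuting operators $\Gamma_1,\dots,\Gamma_d$ on $\cA$. It comes from counting signs in a standard basis of a single composition algebra. The $J$-ternary identities, the even part of $\Lss(\cA)$, and its action on the odd part can all be read from it. One uniqueness lemma then identifies the four entries with a Cayley factor. We quote only standard facts on composition algebras, spin modules and classical Lie superalgebras, together with the published descriptions of the even and odd parts of the three exceptional superalgebras. No result of \cite{CE} or \cite{Smet} is assumed.

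Section \ref{se:ternary} recalls $\Lss(\cT)$ and checks its Jacobi identity. Section \ref{se:tensor} proves the formula, and Section \ref{se:magic} deduces the magic square (Theorem \ref{th:magic}).

\smallskip

Several ingredients are borrowed. The Albert form and its Clifford action on $\cA$ are due to Allison \cite{Allison}, and they are used in both \cite{CE} and \cite{Smet}. Formula \eqref{eq:main} is an identity of Fierz type. Brackets of this shape go back to Witt's spinor construction of $E_8$; see \cite{Kostant,Eld07} for superalgebras. The strategy of recognizing the superalgebras by the uniqueness of an invariant bracket is that of \cite{CE}, based on \cite{Eld07}. Block matrices like those in \S\ref{ss:assoc} appear in \cite[\S 1.4]{Smet}. The contribution here is the direct derivation of \eqref{eq:main}, which replaces the $5$-graded Lie algebra, and a uniform proof of the uniqueness.

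\medskip

\emph{Throughout, $\FF$ is an algebraically closed field of characteristic $3$, and all vector spaces are finite-dimensional over $\FF$.}

\section{$J$-ternary algebras and Lie superalgebras}\label{se:ternary}

This section fixes the object to be computed.

\begin{definition}[\cite{Hein}]
A \emph{$J$-ternary algebra} is a vector space $\cT$ with a trilinear product $xyz=L(x,y)z$ such that
\begin{gather}
[L(x,y),L(u,v)]=L(xyu,v)+L(u,yxv),\label{eq:J1}\\
xyz-zyx=zxy-xzy.\label{eq:J2}
\end{gather}
\end{definition}

Put $S(x,y)=L(x,y)+L(y,x)$, and let $S(\cT,\cT)$ be the span of these operators. The superalgebra of \cite[Corollary 4.3]{CE} is
\[
\Lss(\cT)=S(\cT,\cT)\oplus\cT,
\]
with even part $S(\cT,\cT)$ and odd part $\cT$. Its bracket is the commutator on the even part, together with $[D,x]=Dx$ and $[x,y]=S(x,y)$ for $D\in S(\cT,\cT)$ and $x,y\in\cT$.

Recall that in characteristic $3$ a Lie superalgebra must satisfy $[[x,x],x]=0$ for odd $x$, in addition to the super Jacobi identity. It is remarked in \cite{CE} that the Jacobi identity of $\Lss(\cT)$ can be verified directly. Here is such a verification.

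\begin{proposition}\label{pr:super}
For any $J$-ternary algebra $\cT$, the bracket of $\Lss(\cT)$ is well defined and satisfies the super Jacobi identity. If $xxx=0$ for all $x$ in a spanning set of $\cT$, then $\Lss(\cT)$ is a Lie superalgebra.
\end{proposition}

\begin{proof}
By \eqref{eq:J1}, $[D,S(u,v)]=S(Du,v)+S(u,Dv)$ for $D=S(x,y)$. So $S(\cT,\cT)$ is a Lie algebra, and the Jacobi identity holds when some argument is even.

The map $f(x,y,z)=xyz+xzy$ is symmetric in $y,z$, and \eqref{eq:J2} says that it is symmetric in $x,z$. Hence it is totally symmetric, and
\[
S(x,y)z+S(y,z)x+S(z,x)y=f(x,y,z)+f(y,z,x)+f(z,x,y)=3f(x,y,z)=0.
\]
This is the remaining Jacobi identity. For $z=x$ it gives $xxy+xyx+yxx=0$, so the cubic map $x\mapsto [[x,x],x]=2\,xxx$ is additive. The last assertion follows.
\end{proof}

\section{Tensor products of composition algebras}\label{se:tensor}

This section computes the triple product. In an algebra with involution, let $L_x$ and $R_x$ be the left and right multiplications by $x$, and put
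\[
V_{x,y}z=(x\bar y)z+(z\bar y)x-(z\bar x)y,\qquad W_{x,y}=\tfrac12(V_{x,y}-V_{y,x}).
\]
Note that $V_{x,y}+V_{y,x}=L_{x\bar y+y\bar x}$.

\subsection{A single composition algebra}

Let $\cC$ be a unital composition algebra of dimension $m$, and let $b$ be the symmetric bilinear form for which $b(x,x)$ is the norm of $x$. We use the following standard facts (see \cite[\S 33]{KMRT}). The $b$-adjoints of $L_x$ and $R_x$ are $L_{\bar x}$ and $R_{\bar x}$, and
\begin{equation}\label{eq:comp}
L_{x\bar y+y\bar x}=L_xL_{\bar y}+L_yL_{\bar x}=R_xR_{\bar y}+R_yR_{\bar x}=2b(x,y)\id.
\end{equation}
The algebra $\cC$ is associative if $m\le4$. The Cayley--Dickson process gives an orthonormal basis $\{1\}\cup B$ whose elements multiply, up to sign, like those of an elementary abelian $2$-group. The elements $e\in B$ are skew. By \eqref{eq:comp}, the operators $L_e$ anticommute with one another and have square $-\id$, and the same holds for the operators $R_e$.

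\begin{lemma}\label{le:one}
For $x,y\in\cC$,
\[
W_{x,y}=\sum_{\{e,f\}\subseteq B}b(x,L_eL_fy)\,L_eL_f+\frac{8-m}{2}\sum_{e\in B}b(x,R_ey)\,R_e,
\]
where the first sum runs over the two-element subsets of $B$.
\end{lemma}

\begin{proof}
Both sides are alternating in $x,y$. So we may assume that $y$ is a basis element and that $x=ky$ with $k\in B$. Then $W_{x,y}=V_{x,y}$. We evaluate both sides at $z=uy$, where $u\in\{1\}\cup B$.

By \eqref{eq:comp}, $(x\bar y)z-(z\bar x)y=2b(y,z)x-2b(x,z)y$. Also $z\bar y=u$ and $kx=-y$. Therefore
\[
V_{x,y}z=ux+2b(y,z)x-2b(x,z)y=
\begin{cases}3\,ux&\text{if $u\in\{1,k\}$,}\\ ux&\text{otherwise.}\end{cases}
\]

In the first sum, only the pairs with $ef=\pm k$ contribute. These $\frac m2-1$ pairs partition $B\setminus\{k\}$, and each satisfies $b(x,L_eL_fy)L_eL_fy=x$. The operator $L_u$ anticommutes with $L_eL_f$ if $u\in\{e,f\}$, and commutes with it otherwise. So the first sum sends $z=L_uy$ to $(\frac m2-1)ux$ if $u\in\{1,k\}$, and to $(\frac m2-3)ux$ otherwise.

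The second term sends $z$ to $(4-\frac m2)ux$. This is trivial for $m=8$, and for $m\le 4$ it holds because $R_e$ commutes with $L_u$. Adding the two contributions gives $3\,ux$ and $ux$, respectively.
\end{proof}

\begin{remark}
The characteristic has played no role so far. The coefficient $\frac{8-m}2$ equals $3$ for $m=2$. This explains why right multiplications by a two-dimensional factor disappear in characteristic $3$, as observed in \cite[Remark 6.4]{CE}.
\end{remark}

\subsection{Two composition algebras}

From now on, $\cA=\cC_1\otimes\cC_2$ is a tensor product of unital composition algebras of dimensions $m_1$ and $m_2$, not both $1$. It carries the tensor product of the involutions and the tensor product $b$ of the bilinear forms. The adjoints of $L_x$ and $R_x$ are still $L_{\bar x}$ and $R_{\bar x}$.

We view $\cC_1$ and $\cC_2$ as subalgebras of $\cA$, with bases $\{1\}\cup B_1$ and $\{1\}\cup B_2$ as above. Let $E$ be the union of those $B_k$ for which $m_k=4$. For $e\in E$, the operator $R_e$ commutes with all left multiplications on $\cA$.

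The space $\cS$ of skew elements has basis $B_1\cup B_2$. Its dimension is $d+1$, where $d=m_1+m_2-3$. Let $a\mapsto a^\sharp$ be the linear map of $\cS$ that is $1$ on $B_1$ and $-1$ on $B_2$. Then $Q(a,c)=b(a,c^\sharp)$ is a nondegenerate symmetric bilinear form, the \emph{Albert form}. Left multiplications by $\cC_1$ commute with those by $\cC_2$, so \eqref{eq:comp} gives
\begin{equation}\label{eq:albert}
L_aL_{a^\sharp}=-Q(a,a)\id,\qquad L_aL_{c^\sharp}+L_cL_{a^\sharp}=-2Q(a,c)\id\qquad(a,c\in\cS).
\end{equation}

\begin{proposition}\label{pr:V}
Let $a_0,\dots,a_d$ be a $Q$-orthonormal basis of $\cS$, and put $M_{ij}=L_{a_i}L_{a_j^\sharp}$. Then, for $x,y\in\cA$,
\[
V_{x,y}=b(x,y)\id-\sum_{0\le i<j\le d}b(M_{ij}x,y)\,M_{ij}+\sum_{e\in E}b(R_ex,y)\,R_e.
\]
\end{proposition}

\begin{proof}
We treat the symmetric and alternating parts of $V_{x,y}$ separately. The symmetric part is $L_h$, where $h=\frac12(x\bar y+y\bar x)$ is the orthogonal projection of $x\bar y$ onto the symmetric elements. These have an orthonormal basis formed by $1$ and the products $ef$ with $e\in B_1$, $f\in B_2$. Since $b(x\bar y,c)=b(x,cy)$, we get
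\[
L_h=b(x,y)\id+\sum_{e\in B_1,\ f\in B_2}b(x,L_eL_fy)\,L_eL_f.
\]

For the alternating part, take $x=x_1\otimes x_2$ and $y=y_1\otimes y_2$. Each of $L_{x\bar y}$ and $R_xR_{\bar y}$ is the tensor product of the corresponding operators on $\cC_1$ and $\cC_2$. By \eqref{eq:comp}, the operator on $\cC_k$ is $b(x_k,y_k)\id$ plus a term alternating in $x_k,y_k$. As $V_{x,y}=L_{x\bar y}+R_xR_{\bar y}-R_yR_{\bar x}$, it follows that
\[
W_{x,y}=b(x_2,y_2)\,W_{x_1,y_1}\otimes\id+b(x_1,y_1)\,\id\otimes W_{x_2,y_2}.
\]
Now apply Lemma \ref{le:one} to both factors. In characteristic $3$, its second term vanishes unless $m=4$, when it is $\sum_e b(R_ex,y)R_e$. Adding $L_h$, we obtain
\begin{equation}\label{eq:V}
V_{x,y}=b(x,y)\id+\sum_{\{e,f\}\subseteq B_1\cup B_2}b(x,L_eL_fy)\,L_eL_f+\sum_{e\in E}b(R_ex,y)\,R_e.
\end{equation}

Consider the $Q$-orthonormal basis $B_1\cup\sqrt{-1}\,B_2$. If $e,f$ lie in the same factor, the corresponding $M_{ij}$ is $L_eL_f$, and $L_eL_f$ is skew-adjoint. If they lie in different factors, it is $\pm\sqrt{-1}\,L_eL_f$, and $L_eL_f$ is self-adjoint. In both cases
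\[
b(x,L_eL_fy)\,L_eL_f=-b(M_{ij}x,y)\,M_{ij},
\]
so \eqref{eq:V} is the assertion for this basis.

Finally, $M(a,c)=L_aL_{c^\sharp}+Q(a,c)\id$ is bilinear and alternating by \eqref{eq:albert}. Hence
\[
\sum_{i<j}M_{ij}\otimes M_{ij}=\tfrac12\sum_{i,j}M(a_i,a_j)\otimes M(a_i,a_j)
\]
is the same for all $Q$-orthonormal bases.
\end{proof}

\subsection{The triple product}

Fix any $s\in\cS$ with $L_s$ bijective. The triple product on $\cA$ considered in \cite{CE} is
\[
xyz=L(x,y)z=V_{x,sy}z.
\]
By \eqref{eq:albert}, $Q(s,s)\neq0$. Rescaling $s$ rescales the triple product. This affects neither \eqref{eq:J1} and \eqref{eq:J2} nor the isomorphism class of $\Lss(\cA)$, so we assume that $Q(s,s)=1$.

Choose a $Q$-orthonormal basis $a_0=s^\sharp,a_1,\dots,a_d$ of $\cS$, and put
\[
\omega(x,y)=b(x,sy),\qquad \Gamma_i=M_{i0}=L_{a_i}L_s\quad(1\le i\le d).
\]
The form $\omega$ is alternating and nondegenerate. By \eqref{eq:albert}, $L_{s^\sharp}L_s=-\id$ and $L_sL_{a_i}=-L_{a_i^\sharp}L_{s^\sharp}$ for $i\ge1$. Thus $L_s\Gamma_i=L_{a_i^\sharp}$, and therefore
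\begin{equation}\label{eq:gamma}
\Gamma_i\Gamma_j=M_{ij},\qquad \Gamma_i\Gamma_j+\Gamma_j\Gamma_i=-2\delta_{ij}\id,\qquad \omega(x,\Gamma_iy)=b(x,a_i^\sharp y).
\end{equation}
The last form is alternating, so $\Gamma_i$ is self-adjoint for $\omega$. Consequently $\Gamma_i\Gamma_j$ is skew-adjoint for $i\ne j$. So is $R_e$ for $e\in E$, because it commutes with $L_s$.

Proposition \ref{pr:V}, with $sy$ in place of $y$, now reads
\begin{equation}\label{eq:main}
\begin{split}
L(x,y)={}&\omega(x,y)\id-\sum_i\omega(\Gamma_ix,y)\,\Gamma_i\\
&-\sum_{i<j}\omega(\Gamma_i\Gamma_jx,y)\,\Gamma_i\Gamma_j+\sum_{e\in E}\omega(R_ex,y)\,R_e,
\end{split}
\end{equation}
where $i$ and $j$ run from $1$ to $d$. The first line is alternating in $x,y$ and is a self-adjoint operator. The second line is symmetric in $x,y$ and is a skew-adjoint operator. In particular, the $\omega$-adjoint of $L(x,y)$ is $L(x,y)^*=-L(y,x)$, and
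\begin{equation}\label{eq:S}
S(x,y)=\sum_{i<j}\omega(\Gamma_i\Gamma_jx,y)\,\Gamma_i\Gamma_j-\sum_{e\in E}\omega(R_ex,y)\,R_e.
\end{equation}

\begin{theorem}\label{th:ternary}
With this triple product, $\cA$ is a $J$-ternary algebra, and $\Lss(\cA)$ is a Lie superalgebra.
\end{theorem}

\begin{proof}
Formula \eqref{eq:main} says that $L(u,v)$ is obtained by applying $X\mapsto\omega(Xu,v)$ to the first factor of
\[
\Omega=\id\otimes\id-\sum_i\Gamma_i\otimes\Gamma_i-\sum_{i<j}\Gamma_i\Gamma_j\otimes\Gamma_i\Gamma_j+\sum_{e\in E}R_e\otimes R_e.
\]
Let $h$ be one of the operators $\Gamma_i$, $\Gamma_i\Gamma_j$, $R_e$. Every operator $g$ occurring in $\Omega$ commutes or anticommutes with $h$. Those that anticommute come in pairs $\{g,\pm hg\}$, whose two members have the same coefficient in $\Omega$. Since $[h,g]=2hg$ and $[h,hg]=-2g$, the derivation $\ad h\otimes1+1\otimes\ad h$ kills $g\otimes g+hg\otimes hg$. Hence it kills $\Omega$, which means that
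\[
[h,L(u,v)]=L(hu,v)-L(u,h^*v).
\]
This is trivially true for $h=\id$ too, so by linearity it holds for $h=L(x,y)$. That is \eqref{eq:J1}.

The definition of $V$ gives $xyz-zyx=(x\bar z-z\bar x)(sy)$. Expanding the skew element $x\bar z-z\bar x$ in our basis of $\cS$ gives $2\sum_{i=0}^db(x,a_i^\sharp z)a_i$. By \eqref{eq:gamma} and \eqref{eq:main},
\[
L_{x\bar z-z\bar x}L_s=-2\omega(x,z)\id+2\sum_{i=1}^d\omega(\Gamma_ix,z)\,\Gamma_i=L(z,x)-L(x,z).
\]
Applying this to $y$ proves \eqref{eq:J2}.

If $x=x_1\otimes x_2$, then $L_xL_{\bar x}=b(x,x)\id$ by \eqref{eq:comp}, and so
\[
xxx=-2\bigl(x(\bar xs)\bigr)x-(x\bar x)(sx)=-3b(x,x)\,sx=0.
\]
Proposition \ref{pr:super} finishes the proof.
\end{proof}

\section{The magic square}\label{se:magic}

It remains to recognize $\Lss(\cA)$. The construction is symmetric in the two factors, so we may assume that $m_1\ge m_2$.

\subsection{A Cayley factor: the even and odd parts}\label{ss:parts}

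Let $m_1=8$. For $m_2=1,2,4,8$ we have $d=6,7,9,13$ and $\dim\cA=8,16,32,64$, respectively.

We need the following facts about the Clifford algebra on $d$ anticommuting generators of square $-1$ (see \cite[\S 8]{KMRT} and \cite[\S 2]{Eld07}). The products of two distinct generators span a copy of $\frso_d$. This Lie algebra is simple for the above values of $d$, and it generates the even Clifford algebra. Moreover:
\begin{itemize}
\item If $d=2l+1$, the even Clifford algebra is $\End_\FF(\Delta)$, where $\Delta$ is the spin module, of dimension $2^l$. For $d=7$ and $d=9$, all $\frso_d$-invariant bilinear forms on $\Delta$ are symmetric.
\item If $d=6$, the Clifford algebra is $\Mat_8(\FF)$, and its irreducible module is the sum of the two half-spin modules. Under $\frso_6\cong\frsl_4$, these are the natural module and its dual. Neither has a nonzero invariant bilinear form.
\end{itemize}

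By \eqref{eq:gamma}, $\cA$ is a module for this Clifford algebra. So the operators $\Gamma_i\Gamma_j$, $i<j$, form a basis of a Lie algebra $\frs\cong\frso_d$. Let $\frr$ be the span of the $R_e$, $e\in E$. It is isomorphic to $\frsl_2$ if $m_2=4$, and it is zero otherwise. It centralizes $\frs$, so $\frs\cap\frr=0$.

The operators in \eqref{eq:S} are therefore linearly independent. Since $\omega$ is nondegenerate, so are the bilinear forms that appear as their coefficients. Hence
\[
S(\cA,\cA)=\frs\oplus\frr.
\]

The dimension of $\cA$ now determines it as an $\frs$-module. For $m_2=4$ we have $\cA\cong\Delta\otimes\FF^2$, and $\frr\cong\frsl_2$ lies in the centralizer $\End_\FF(\FF^2)$ of $\frs$, so it acts as $\frsl(\FF^2)$. This gives the two middle columns of the following table.
\begin{equation}\label{eq:table}
\begin{array}{c|cc|c}
m_2&\text{even part}&\text{odd part}&\frh\\ \hline
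1&\frso_6\cong\frsl_4&\FF^4\oplus(\FF^4)^*&\frpsl(4\vert1)\\
2&\frso_7&\Delta\oplus\Delta&\frg(3,3)\\
4&\frso_9\oplus\frsl_2&\Delta\otimes\FF^2&\frel(5;3)\\
8&\frso_{13}&\Delta&\frg(6,6)
\end{array}
\end{equation}

The simple Lie superalgebra $\frh$ in the last column has the same even part, and the same odd part as a module for it. For $\frpsl(4\vert1)$, this holds because the identity matrix has supertrace $3=0$, so that $\frsl(4\vert1)_{\bar0}=\frsl_4\oplus\FF I$. For $\frg(3,3)$ and $\frg(6,6)$, it is \cite[Propositions 5.19 and 5.10]{CE07}. For $\frel(5;3)$, see \cite[\S\S 2--3]{Eld09}. As in \cite{CE}, the symbol $\frg(3,3)$ denotes the simple superalgebra of superdimension $(21\vert16)$.

\subsection{A Cayley factor: uniqueness of the bracket}

\begin{lemma}\label{le:unique}
Let $m_1=8$, and let $\beta\colon\cA\times\cA\to\frs\oplus\frr$ be a symmetric bilinear map. Suppose that $(\frs\oplus\frr)\oplus\cA$, with the given action of $\frs\oplus\frr$ on $\cA$ and with odd bracket $\beta$, is a Lie superalgebra. Then $\beta$ is a scalar multiple of $S$.
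\end{lemma}

\begin{proof}
\emph{Step 1. Every $\frs$-invariant alternating form $\omega'$ on $\cA$ is a multiple of $\omega$.}
Choose $\lambda\in\FF$ such that $\omega'-\lambda\omega$ is degenerate. This form descends to a proper quotient of the $\frs$-module $\cA$. By \eqref{eq:table}, that quotient is either zero or a spin or half-spin module with $d\le9$. None of these has a nonzero invariant alternating form, so $\omega'=\lambda\omega$.

\smallskip

\emph{Step 2. The $\frs$-component $\beta_\frs$ of $\beta$ is a multiple of that of $S$.}
Let $\kappa$ be the trace form of the natural module of $\frso_d$, which is invariant and nondegenerate. Define $P\colon\frs\to\End_\FF(\cA)$ by
\[
\kappa\bigl(g,\beta_\frs(x,y)\bigr)=\omega\bigl(P(g)x,y\bigr).
\]
Each $P(g)$ is skew-adjoint because $\beta_\frs$ is symmetric. Also $P([h,g])=[h,P(g)]$ for $g,h\in\frs$, because $\beta_\frs$ is invariant. In particular, $P(g)$ commutes with $g$.

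Take $g=\Gamma_i\Gamma_j$ and $h=\Gamma_j\Gamma_k$ with $i,j,k$ distinct. For any operator $X$ we have $[h,[h,X]]=-2X-2hXh$, and this equals $-4X$ exactly when $X$ anticommutes with $h$. Since $g$ anticommutes with $h$, so does $P(g)$. Likewise, $P(h)$ anticommutes with $g$. Therefore
\[
2P(g)h=[P(g),h]=P([g,h])=[g,P(h)]=2gP(h),
\]
that is, $g^{-1}P(g)=P(h)h^{-1}=h^{-1}P(h)$.

Any two pairs of indices are joined by a chain of overlapping pairs. So $Z=g^{-1}P(g)$ is the same operator for all $g=\Gamma_i\Gamma_j$, $i\neq j$, and it commutes with all of them. As a product of two commuting skew-adjoint operators, $Z$ is self-adjoint. Thus $\omega(Zx,y)$ is an invariant alternating form, and $Z$ is a scalar by Step 1.

This determines $\beta_\frs$ up to a scalar factor. The same argument applies to $S$, by Theorem \ref{th:ternary}, and the $\frs$-component of $S$ is nonzero. Step 2 follows.

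\smallskip

\emph{Step 3.}
By Step 2, some $\beta'=\beta-\lambda S$ takes values in $\frr$. The Jacobi identity for three odd elements is linear in the bracket, so
\[
\beta'(x,x)z=-2\beta'(x,z)x\in\frr x\qquad\text{for all $x,z\in\cA$.}
\]
Hence $\beta'(x,x)$ has rank at most $\dim\frr\le3$. But the elements of $\frr$ have the form $\id_{\cC_1}\otimes R$, so the nonzero ones have rank at least $8$. Thus $\beta'(x,x)=0$ for all $x$, and $\beta'=0$.
\end{proof}

Let $\frh$ be as in \eqref{eq:table}. Identify its even part with $\frs\oplus\frr$ and its odd part with $\cA$. By Lemma \ref{le:unique}, its odd bracket is $\lambda S$, and $\lambda\ne0$ because $\frh$ is simple. Rescaling the odd part by $\sqrt\lambda$ gives $\frh\cong\Lss(\cA)$.

\subsection{Two associative factors}\label{ss:assoc}

Now let $m_1\le4$. Then $\cA$ is associative and $s$ is invertible. Since $-2=1$, the definition of $V$ gives
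\[
S(x,y)z=pz-zq,\qquad p=-(x\bar y+y\bar x)s,\quad q=-(\bar xsy+\bar ysx).
\]

If $m_1=2$, then $\cA$ is commutative, so $p=q$ and $S=0$. Thus $\Lss(\cA)$ is abelian and purely odd, of dimension $2$ or $4$. It is $\frpsl(1\vert1)$ for $m_2=1$, and $\frpsl(1\vert1)\oplus\frpsl(1\vert1)$ for $m_2=2$.

Let $m_1=4$, and consider the odd supermatrices
\[
\iota(x)=\begin{pmatrix}0&x\\-\bar xs&0\end{pmatrix},\qquad x\in\cA.
\]
Their supercommutator is $[\iota(x),\iota(y)]=\diag(p,q)$. Using $\bar ps=-sp$ and $\bar q=-q$, we get
\begin{equation}\label{eq:iota}
[[\iota(x),\iota(y)],\iota(z)]=\iota(pz-zq)=\iota\bigl(S(x,y)z\bigr).
\end{equation}
In a simple Lie superalgebra $\frh$ with $\frh_{\bar1}\ne0$, the even part equals $[\frh_{\bar1},\frh_{\bar1}]$ and acts faithfully on $\frh_{\bar1}$. So any linear bijection $\cA\to\frh_{\bar1}$ satisfying \eqref{eq:iota} extends to an isomorphism $\Lss(\cA)\cong\frh$.

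\begin{itemize}
\item If $m_2=1$ or $4$, then $\cA=\Mat_r(\FF)$ with $r=2$ or $4$, respectively. The involution is $\bar x=G^{-1}x^tG$ for an invertible matrix $G$ with $G^t=\pm G$. Since $\bar s=-s$, one of $G$ and $Gs$ is symmetric and the other is skew-symmetric. For a suitable choice of sign, $\iota(\cA)$ is the odd part of the orthosymplectic superalgebra of the form with matrix $\diag(Gs,\pm G)$. Hence $\Lss(\cA)\cong\frosp(r\vert r)$.

\item If $m_2=2$, then $\cA=\Mat_2(\FF)\times\Mat_2(\FF)$, with $\overline{(x_1,x_2)}=(\bar x_2,\bar x_1)$ and $s=(s_1,s_2)$. Projecting the entries of $\iota(x)$ onto the first factor gives $\left(\begin{smallmatrix}0&x_1\\-\bar x_2s_1&0\end{smallmatrix}\right)$. This is a bijection from $\cA$ onto the odd part of $\frpsl(2\vert2)$, and it still satisfies \eqref{eq:iota}. Hence $\Lss(\cA)\cong\frpsl(2\vert2)$.
\end{itemize}

\subsection{The square}

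Together with Theorem \ref{th:ternary}, these cases prove the result of \cite{CE}.

\begin{theorem}\label{th:magic}
Let $\cC_1$ and $\cC_2$ be unital composition algebras over an algebraically closed field of characteristic $3$. Let $s$ be any skew element of $\cA=\cC_1\otimes\cC_2$ with $L_s$ bijective. Then $xyz=V_{x,sy}z$ makes $\cA$ a $J$-ternary algebra, and $\Lss(\cA)$ is a Lie superalgebra, isomorphic to the entry in row $\dim\cC_1$ and column $\dim\cC_2$ of the following square:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&1&2&4&8\\ \hline
1&&\frpsl(1\vert1)&\frosp(2\vert2)&\frpsl(4\vert1)\\
2&\frpsl(1\vert1)&\frpsl(1\vert1)\oplus\frpsl(1\vert1)&\frpsl(2\vert2)&\frg(3,3)\\
4&\frosp(2\vert2)&\frpsl(2\vert2)&\frosp(4\vert4)&\frel(5;3)\\
8&\frpsl(4\vert1)&\frg(3,3)&\frel(5;3)&\frg(6,6)
\end{array}
\]
The corner is empty because no such $s$ exists when $\cA=\FF$.
\end{theorem}

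\end{document}
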